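\documentclass[final,1p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newdefinition{defe}{Definition}[section]
\newcommand{\bA}{\mathbf{A}}
\newcommand{\hA}{\hat{\mathbf{A}}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bSig}{\mathbf{\Sigma}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\rank}{rank}

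\begin{document}
\begin{frontmatter}
\title{Stable Spline Wavelets on Circulant and Banded Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the critically sampled (e-)spline wavelet filterbanks of Kotzagiannidis and Dragotti can be inverted without the sign condition of their invertibility theorem, and with bounds that do not depend on the size of the graph, if the downsampling pattern is suitably chosen. On a circulant graph with $N$ nodes and fixed weights, every pattern can be altered at $\eps N+O(1)$ nodes so that the transform is bounded below by $e^{-C/\eps}$ times the undecimated filterbank. This holds for all orders and parameters, and the rate cannot be improved in general. For large $N$, the number of low-pass nodes of a stable pattern can be prescribed exactly. We then prove that stable patterns exist for any two real polynomial filters on any undirected graph of bounded bandwidth, with a constant that depends only on the filters and the bandwidth. Examples show that the dependence on the bandwidth cannot be removed, even for circulant graphs, and that the result fails for directed graphs.
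\end{abstract}
\end{frontmatter}

\section{Introduction}
A critically sampled filterbank on a graph computes a low-pass and a high-pass value at every node and stores only one of them. In discrete time, and on bipartite graphs, there is an evident rule for deciding which. On other graphs there is none, and it is not clear whether any rule permits the signal to be recovered in a stable way.

Kotzagiannidis and Dragotti \cite{KD}, building on the spline-like filterbank of Ekambaram et al.\ \cite{Ek}, constructed higher-order spline and e-spline filterbanks on circulant graphs, whose high-pass filters annihilate (exponential) polynomials. Their main theorem \cite[Thm.~3.2]{KD} gives invertibility when the product of the two frequency responses does not change sign on the spectrum. This condition excludes the basic e-spline filterbank with one frequency on a large graph as soon as its high-pass response crosses zero. The theorem also gives no bound on the inverse.

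The sign condition cannot simply be deleted, since the usual alternating pattern may then be singular (Example 1). In this work we show that it becomes unnecessary once an arbitrarily small fraction of the nodes may switch channel, and that the resulting transform is as well conditioned as the undecimated one, up to a factor independent of the number of nodes. The filters are left untouched, so that their vanishing moments and localization are retained.

\medskip\noindent{\bf Contributions.} Our results are the following:
\begin{enumerate}
\item On circulant graphs, for all orders and parameters, \textit{every downsampling pattern} is within $\eps N+O(1)$ changes of one with stability constant $e^{-C/\eps}$, and this rate is optimal in general (Thm.~\ref{thm:circ}, Example 2).
\item Stable patterns exist with a \textit{prescribed number of low-pass nodes}, in particular with exactly $N/2$. This yields a necessary and sufficient condition for uniformly bounded, exponentially localized synthesis (Thm.~\ref{thm:count}, Cor.~\ref{cor:iff}).
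\item Stable patterns exist for \textit{all real polynomial filters on all undirected graphs of bounded bandwidth}, uniformly in the weights (Thm.~\ref{thm:band}). The corresponding statement without a bound on the bandwidth is false (Example 3).
\end{enumerate}

\noindent{\bf Related Work.} The closest successor of \cite[Thm.~3.2]{KD} that we know of is due to You and Yang \cite[Thm.~2]{YY}, who treat filters $\frac12(\bI\pm\mathbf{G})$ on arbitrary graphs. They require $\bI-\mathbf{G}^2$ to be semidefinite, which is again the sign condition, together with rank conditions on the pattern, and conclude invertibility. Other designs assume a bipartite graph \cite{NO}, adapt the filters to the vertex partition \cite{PGOC}, or use ideal filters for exact reconstruction \cite{LJS}. For fixed filters, the existence of some invertible pattern follows from a classical lemma on Lagrangian subspaces \cite[\S41]{Ar}, and the bounded graph bases of Mehrmann and Poloni \cite{MP} give a stability constant of order $1/N$ (see Sect.~3.1). The selector theorems of Bownik and Londner \cite{BL} have dimension-free bounds, but produce Riesz sequences which need not be bases. In one dimension, spectral gaps can be opened by small local perturbations (see e.g.\ \cite{Bo}), whereas our only freedom is one binary choice per node. Our proofs use two standard devices, the composition of scattering matrices \cite{Re} and the finite-energy argument of percolation theory \cite{NS}.

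\medskip
Section 2 fixes the notation and recalls the filterbanks. Section 3 contains the results for circulant graphs, and Section 4 their extension to graphs of bounded bandwidth. Section 5 gives examples which delimit the theorems, and Section 6 states what remains open. The longer proofs are collected in the appendix.

\section{Preliminaries}
\subsection{Notation}
Vectors and matrices are set in boldface, $\be_x$ is the unit vector at node $x$, and $\bB^H$ is the Hermitian transpose. For index sets $E,F$ we write $\bu(E)$ and $\bB(E,F)$ for the corresponding subvector and submatrix, $E^c$ for the complement of $E$, and $\|\bu\|_E=\|\bu(E)\|$. Unmarked norms are Euclidean or spectral, $\|\cdot\|_{\rm Fr}$ is the Frobenius norm, and $\sigma_{\min}$ is the smallest singular value. A contraction is a matrix of norm at most $1$.

\subsection{Filterbanks on Circulant and Banded Graphs}
Let $G$ be an undirected weighted graph on $V=\{0,\dots,N-1\}$ without isolated nodes, with adjacency matrix $\bA$ and degree matrix $\mathbf{D}$. Then $\hA=\mathbf{D}^{-1/2}\bA\mathbf{D}^{-1/2}$ is a real symmetric contraction. We say that $G$ has \textit{bandwidth} at most $M$ if adjacent nodes are at distance at most $M$ modulo $N$. The circulant graph with weights $d_1,\dots,d_M\ge0$, where $d_M>0$ and $N>2M$, joins $x$ to $x\pm j$ with weight $d_j$. Its degree is $d=2\sum_j d_j$, and $\hA=\bA/d$ has the eigenvalues $\gamma(2\pi l/N)$, $l=0,\dots,N-1$, where
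\[\gamma(\theta)=\frac2d\sum_{j=1}^M d_j\cos(j\theta).\]

Two nonzero real polynomials $h_0,h_1$ define the filters $\bH_{LP}=h_0(\hA)$ and $\bH_{HP}=h_1(\hA)$. A \textit{downsampling pattern} is a diagonal matrix $\bK$ with entry $1$ at the low-pass and $-1$ at the high-pass nodes, and the associated transform is
\[\bW_{\bK}=\tfrac12(\bI+\bK)\bH_{LP}+\tfrac12(\bI-\bK)\bH_{HP}.\]
The higher-order graph e-spline wavelet transform (\textit{HGESWT}) of \cite{KD} is the case
\begin{equation}\label{eq:spline}
h_0(t)=\prod_{n=1}^T\frac{(\beta_n+t)^k}{2^k},\qquad h_1(t)=h_0(-t).
\end{equation}
The choice $\beta_n=\gamma(\alpha_n)$ gives vanishing exponential moments at the frequencies $\pm\alpha_n$, and $T=1$, $\beta_1=1$ gives the spline transform of \cite[Thm.~3.1]{KD}. We allow arbitrary real $\beta_n$. The known invertibility result can be summarized as follows.

\begin{thmm}[{\cite[Thm.~3.2]{KD}}]
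Let $G$ be connected and circulant, and let $f(t)=\prod_n(\beta_n^2-t^2)^k$. If $f$ is positive at all eigenvalues of $\hA$, or negative at all of them, then the HGESWT is invertible for every pattern. Nonzero eigenvalues equal to some $\beta_n$ are permitted if the nonzero values of $f$ on the spectrum have one sign, and the eigenvectors belonging to the $\beta_n$ and to the $-\beta_n$ remain linearly independent on the low-pass and high-pass nodes respectively.
\end{thmm}

Downsampling discards values, so $\|\bW_{\bK}\bu\|^2\le\|\bH_{LP}\bu\|^2+\|\bH_{HP}\bu\|^2$ for every pattern. The most that can be asked for is the reverse inequality.

\begin{defe}
A pattern $\bK$ is \textit{$c$-stable}, for $c>0$, if
\begin{equation}\label{eq:stable}
\|\bW_{\bK}\bu\|^2\ge c^2\left(\|\bH_{LP}\bu\|^2+\|\bH_{HP}\bu\|^2\right)\quad\text{for all }\bu\in\mathbb{C}^N.
\end{equation}
\end{defe}
If the two filters have a common null vector, no pattern gives an invertible transform. Otherwise every $c$-stable pattern does.

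\section{Stable Spline Wavelets on Circulant Graphs}
\subsection{Invertibility}
We first record what linear algebra alone provides. Let $\bW=\bW_{\bK}$, and collect the discarded values in
\[\bW'=\tfrac12(\bI+\bK)\bH_{HP}-\tfrac12(\bI-\bK)\bH_{LP}.\]
Since the filters are symmetric and commute,
\begin{equation}\label{eq:lag}
\bW^T\bW'-\bW'^T\bW=\bH_{LP}\bH_{HP}-\bH_{HP}\bH_{LP}=\mathbf{0}.
\end{equation}
The following is the transversality lemma for Lagrangian subspaces \cite[\S41]{Ar} in our setting.

\begin{lem}\label{lem:exact}
Suppose that $\bH_{LP}$ and $\bH_{HP}$ have no common null vector. Then the least number of nodes at which $\bK$ must be changed to make the transform invertible is $\dim\ker\bW_{\bK}$.
\end{lem}
\begin{proof}
One change raises the rank by at most one. Conversely, $\bW'$ is injective on $\ker\bW$, so there is a set $F$ of $\dim\ker\bW$ nodes such that $\bu\mapsto(\bW'\bu)(F)$ is bijective on $\ker\bW$. Change $\bK$ on $F$, and let $\bv$ be a null vector of the new transform. Then $\bW\bv$ is supported in $F$, and $(\bW'\bv)(F)=\mathbf{0}$. By (\ref{eq:lag}), $(\bW'\bu)^T\bW\bv=0$ for all $\bu\in\ker\bW$. Hence $\bW\bv=\mathbf{0}$, and the choice of $F$ gives $\bv=\mathbf{0}$.
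\end{proof}

When $\bW$ is invertible, $\bX=\bW'\bW^{-1}$ is symmetric by (\ref{eq:lag}), and the best constant in (\ref{eq:stable}) is $(1+\|\bX\|^2)^{-1/2}$. By \cite{MP}, under the hypothesis of Lemma~\ref{lem:exact} some pattern makes all entries of $\bX$ at most $\sqrt2$ in modulus, which gives $c\ge(1+2N^2)^{-1/2}$. Our aim is to remove the dependence on $N$.

\subsection{Stability for All Orders and Parameters}
In the rest of this section, the weights $d_1,\dots,d_M$, the order $k\in\mathbb{N}$ and the parameters $\beta_1,\dots,\beta_T\in\mathbb{R}$ are fixed and arbitrary. Constants may depend on them, but not on $N$.

\begin{thm}\label{thm:circ}
There is a constant $C$ with the following property. For every $N>2M$, every $\eps\in(0,1]$ and every downsampling pattern $\bK$ of the HGESWT on the circulant graph of dimension $N$, there is an $e^{-C/\eps}$-stable pattern which differs from $\bK$ at no more than $\eps N+C$ nodes.
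\end{thm}
\noindent\textit{Proof.} See Appendix A.5.

\medskip
Example 2 shows that the exponential dependence on $1/\eps$ is necessary already on the simple cycle. For downsampling by $2$, one wants exactly half of the nodes to retain the low-pass component, and this can also be arranged.

\begin{thm}\label{thm:count}
For every $\rho\in(0,\frac12]$ there are $c>0$ and $N_0$ such that, for all $N\ge N_0$ and all integers $N_{LP}\in[\rho N,(1-\rho)N]$, the HGESWT on the circulant graph of dimension $N$ has a $c$-stable pattern with exactly $N_{LP}$ low-pass nodes.
\end{thm}
\noindent\textit{Proof.} See Appendix A.6.

\medskip
We can now determine which filterbanks of the family admit a uniformly stable synthesis.

\begin{cor}\label{cor:iff}
The following are equivalent:
\begin{enumerate}
\item[(i)] There are no indices $n,n'$, possibly equal, such that $\beta_n=-\beta_{n'}$ lies in the range of $\gamma$.
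\item[(ii)] There are patterns for infinitely many $N$ whose transforms have uniformly bounded inverses.
\item[(iii)] There are $C$ and $q\in(0,1)$ such that every sufficiently large even $N$ admits a pattern with exactly $N/2$ low-pass nodes for which $\|\bW_{\bK}^{-1}\|\le C$ and $|\bW_{\bK}^{-1}(x,y)|\le Cq^{\,{\rm dist}(x,y)}$, where ${\rm dist}$ is the hop distance in $G$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\mu_0^2$ and $\mu_1^2$ be the minimum and maximum of $h_0^2+h_1^2$ on the range of $\gamma$, with $\mu_0,\mu_1\ge0$. Condition (i) says that $\mu_0>0$. The eigenvalues of $\hA$ become dense in this range as $N\to\infty$, so (ii) implies (i), and (iii) clearly implies (ii). Under (i), Thm.~\ref{thm:count} gives a pattern with $N/2$ low-pass nodes for which the singular values of $\bW$ lie in $[c\mu_0,\mu_1]$. The decay follows by the usual argument for banded matrices \cite{DMS}: in
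\[\bW^{-1}=\sum_{j\ge0}\mu_1^{-2}\left(\bI-\mu_1^{-2}\bW^T\bW\right)^j\bW^T,\]
the $j$-th term has norm at most $\mu_1^{-1}(1-c^2\mu_0^2/\mu_1^2)^j$ and connects only nodes within $(2j+1)Tk$ hops.
\end{proof}
For a single parameter, (i) holds whenever $\beta_1\ne0$, whatever the order $k$.

\section{Graphs of Bounded Bandwidth: A Non-Circulant Extension}
In \cite[Sect.~4]{KD}, a general graph is relabelled to reduce its bandwidth and then approximated by a circulant graph. For the purpose of stability, the approximation can be omitted, and the spline form of the filters is not needed.

A non-circulant graph may carry many localized eigenvectors, so that a given pattern can be far from every stable one. To measure this, let $\nu_\sigma(\bK)$, for $\sigma>0$, be the number of negative eigenvalues of
\[\bW_{\bK}^T\bW_{\bK}-\sigma^2\left(\bH_{LP}^2+\bH_{HP}^2\right).\]
A change at one node lowers $\nu_\sigma$ by at most one, so at least $\nu_\sigma(\bK)$ changes are needed to reach a $\sigma$-stable pattern. Part (ii) below is a converse.

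\begin{thm}\label{thm:band}
Let $h_0,h_1$ be nonzero real polynomials and $M\in\mathbb{N}$. Let $G$ be an undirected weighted graph of any dimension $N$ and of bandwidth at most $M$.
\begin{enumerate}
\item[(i)] $G$ has a $c$-stable pattern, where $c>0$ depends only on $h_0$, $h_1$ and $M$.
\item[(ii)] Suppose that $\bH_{LP}$ and $\bH_{HP}$ have no common null vector, and let $\sigma,\eps\in(0,1]$. Every pattern $\bK$ can be made $c'$-stable by changing at most $\nu_\sigma(\bK)+\eps N+C$ nodes. Here $C$ depends only on $h_0,h_1,M$, and $c'>0$ depends only on these and on $\sigma,\eps$.
\end{enumerate}
\end{thm}
\noindent\textit{Proof.} See Appendix A.1--A.4.

\medskip
All three theorems rest on one construction. We regard the graph as a waveguide, and look for \textit{walls}, i.e.\ stretches of bounded length on which the pattern reflects almost everything. We first let each node store an arbitrary real combination of its two filter outputs. With this freedom, the transmission channels can be closed one at a time (Lemma~\ref{lem:barrier}). To return to true downsampling patterns, we weight each pattern by its squared determinant. The mean square transmission is then unchanged when the two filter outputs at each node are rotated by any angle, so it can be estimated in a rotated basis in which walls are known to occur (Lemma~\ref{lem:wall}). Finally, the walls split the transform into nearly independent blocks of bounded size (Lemma~\ref{lem:glue}).

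\section{Illustrative Examples}
\noindent{\bf Example 1} (the alternating pattern can fail){\bf :} Take $M=2$, $d_1=d_2=1$, $T=1$, $k$ odd and $\beta=\beta_1=5^{1/4}/4$, and let $N$ be a multiple of $10$. Neither $\beta$ nor $-\beta$ is an eigenvalue of the rational symmetric matrix $\hA$, because $\beta$ has non-real algebraic conjugates. Thus only the sign condition of \cite{KD} is in question. For $\theta=2\pi/5$, we have $t:=\gamma(\theta)=-1/4$ and $t':=\gamma(\theta+\pi)=-\sqrt5/4$, so $tt'=\beta^2$. Hence $(\beta+t)(\beta-t')=-(\beta+t')(\beta-t)$, and $h_0(t)h_1(t')+h_0(t')h_1(t)=0$. The nonzero signal $u(x)=e^{i\theta x}\left(h_0(t')-(-1)^xh_0(t)\right)$ therefore has zero low-pass output at even nodes and zero high-pass output at odd nodes. The alternating pattern is singular, while Cor.~\ref{cor:iff} provides uniformly stable patterns with the same number of low-pass nodes.

\medskip\noindent{\bf Example 2} (the rate in Thm.~\ref{thm:circ} is optimal){\bf :} On the simple cycle, take $T=k=1$ and $\beta_1=\frac12$, so that
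\[4(\bW_{\bK}\bu)(x)=u(x)+K_{x,x}\left(u(x-1)+u(x+1)\right),\]
while $\|\bH_{LP}\bu\|^2+\|\bH_{HP}\bu\|^2\ge\frac18\|\bu\|^2$. Let $F_1=F_2=1,F_3=2,\dots$ be the Fibonacci numbers, and $n\ge3$. On a block of $3n$ nodes, let $|u|$ take the values
\[0,0,\ F_1,F_2,\dots,F_n,\ \ F_{n-2},F_{n-1},\ \ F_{n-3},F_{n-2},\ \dots,\ F_1,F_2,\ \ 0,0,\]
and let $u$ vanish elsewhere. Every nonzero entry is the sum or the absolute difference of its neighbours. Choosing the signs of $u$ from left to right, we obtain $|u(x-1)+u(x+1)|=|u(x)|$ on the support, and hence a pattern on the block with $\|\bW_{\bK}\bu\|^2=\frac18$. A pattern containing this block is not $c$-stable for any $c>1/F_n$. Now let $n=\lfloor1/(6\eps)\rfloor$ with $\eps\le\frac1{18}$, and repeat the block $N/(3n)\ge2\eps N$ times. For large $N$, any $\eps N+C$ changes leave one block intact, so that $c\le1/F_n$, which is exponentially small in $1/\eps$.

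\medskip\noindent{\bf Example 3} (no constant serves all circulant graphs){\bf :} Let $4\mid N$, let $\mathbf{\Pi}$ be the cyclic shift, and let $s(x)=(-1)^x$. Consider the connected circulant graph with
\[\hA=\tfrac12\mathbf{\Pi}^{N/2}+\tfrac1{2N}\left(\mathbf{1}\mathbf{1}^T-\mathbf{s}\mathbf{s}^T\right),\]
and take $k=1$, $\beta_1=1$, $\beta_2=-\frac12$. The eigenvalues are $1$ on $\mathbf{1}$, $0$ on $\mathbf{s}$, $\frac12$ on the other even frequencies and $-\frac12$ on the odd frequencies. Thus $\bH_{LP}^2+\bH_{HP}^2\succeq\frac1{64}\bI$ and $\dim\ker\bH_{HP}=N/2+1$. An invertible transform needs more than $N/2$ low-pass nodes, and so has two of the form $x$, $x+N/2$. The vector $\bv=\be_x+\be_{x+N/2}$ contains only even frequencies, and $h_0(\frac12)=0$, so
\[\|\bW_{\bK}^T\bv\|^2=\|\bH_{LP}\bv\|^2=\frac4N\left(h_0(1)^2+h_0(0)^2\right)=\frac5{32N}\|\bv\|^2.\]
No pattern is $c$-stable for $c>\sqrt{10/N}$. The constant in Thm.~\ref{thm:band}(i) must therefore depend on $M$.

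\medskip\noindent{\bf Example 4} (directed graphs){\bf :} On the directed cycle, the first-order spline filters $\frac12(\bI\pm\mathbf{\Pi})$ satisfy $\|\bH_{LP}\bu\|^2+\|\bH_{HP}\bu\|^2=\|\bu\|^2$, and $\bW_{\bK}=\frac12(\bI+\bK\mathbf{\Pi})$. The eigenvalues of $\bK\mathbf{\Pi}$ are the $N$-th roots of $\det\bK$, so every pattern has $\sigma_{\min}(\bW_{\bK})\le\pi/(2N)$.

\section{Conclusion}
We have shown that, on undirected graphs of bounded bandwidth, critical sampling of a polynomial filterbank need cost only a constant factor in stability. For the (e-)spline filterbanks on circulant graphs, this replaces the sign condition by a necessary and sufficient one, and stable patterns lie near every given pattern. The results concern one level of the transform, and the constants produced by the proofs are far from practical. We do not know their true dependence on $M$ beyond the bound of Example 3. It also remains open whether uniformly stable patterns always exist for the non-separable transform of \cite[Sect.~4.2]{KD} on a product of two growing circulant graphs, where the degree is bounded but the bandwidth is not.

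\appendix
\section{}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\renewcommand{\thelem}{A.\arabic{lem}}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{A scattering description}
Write $h_0=ga$ and $h_1=gb$, where $a,b$ are coprime real polynomials of degree at most $p$, with $p\ge1$. Put $\bH_0=a(\hA)$ and $\bH_1=b(\hA)$. A pattern that is $c$-stable for $(\bH_0,\bH_1)$ is $c$-stable for $(\bH_{LP},\bH_{HP})$, as one sees by applying (\ref{eq:stable}) to $g(\hA)\bu$. We work with the former pair. In A.1--A.4, $C$ denotes constants depending only on $a$, $b$ and $M$.

Relabel the nodes in the order $0,N-1,1,N-2,\dots$. In the new labelling $\hA(x,y)=0$ for $|x-y|>2M$, with no wrap-around. Intervals and distances refer to this labelling. Put $m=2Mp$, let $E^{(r)}$ be the set of nodes within distance $r$ of $E$, and for an interval $I$ let $\partial I=I^{(4m)}\setminus I$. Define
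\[\bu^\pm=(\bH_0\pm i\bH_1)\bu,\qquad[\bu]_E^2=\|\bu^+\|_E^2+\|\bu^-\|_E^2=2\|\bH_0\bu\|_E^2+2\|\bH_1\bu\|_E^2.\]
As $a$ and $b$ have no common zero, $\bu\mapsto\bu^+$ is bijective, and $\bu^-=\bU\bu^+$ with the unitary matrix $\bU=(\bH_0-i\bH_1)(\bH_0+i\bH_1)^{-1}$. A B\'ezout identity $\tilde aa+\tilde bb=1$ with $\deg\tilde a,\deg\tilde b\le p$ gives, for every set $E$,
\begin{equation}\label{eq:bez}
\|\bu\|_E\le C[\bu]_{E^{(m)}}.
\end{equation}

\noindent{\bf Phases.} A \textit{phase pattern} on a set $I$ is a diagonal matrix $\bK$, indexed by $I$, with entries $K_{x,x}=e^{2i\phi_x}$, $\phi_x\in\mathbb{R}$. We use the same letter for its restrictions. For $x\in I$ put
\begin{equation}\label{eq:res}
(\bR\bu)(x)=u^+(x)+K_{x,x}u^-(x)=2e^{i\phi_x}\left(\cos\phi_x\,\bH_0\bu+\sin\phi_x\,\bH_1\bu\right)(x).
\end{equation}
We call $\bu\in\mathbb{C}^N$ a \textit{solution on $I$} if $\bR\bu$ vanishes on $I$. In that case $|u^+|=|u^-|$ on $I$. By (\ref{eq:res}), the solutions are spanned by real ones. A \textit{sign pattern} has entries $\pm1$. Since $\|\bu^+\|^2=\|\bH_0\bu\|^2+\|\bH_1\bu\|^2$, a sign pattern on $V$ is $c$-stable if and only if $\sigma_{\min}(\bI+\bK\bU)\ge2c$.

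Let $\bY_I=\bI+\bK\bU(I,I)$ and $\Delta_I=\det\bY_I$, with $\Delta_\emptyset=1$. If $\Delta_I\ne0$, the solutions on $I$ are freely parameterized by $\bu^+(I^c)$, and they satisfy $\bu^-(I^c)=\bS_I\bu^+(I^c)$ with
\[\bS_I=\bU(I^c,I^c)-\bU(I^c,I)\bY_I^{-1}\bK\bU(I,I^c).\]
This matrix is unitary, because $\bU$ is unitary and $|u^+|=|u^-|$ on $I$. If phases are also given on a set $J$ disjoint from $I$, the Schur complement of $\bY_I$ in $\bY_{I\cup J}$ is $\bY_{J|I}=\bI+\bK\bS_I(J,J)$, so that $\Delta_{I\cup J}=\Delta_I\det\bY_{J|I}$.

Let $\av_J$ denote the average over the $2^{|J|}$ ways of multiplying the phases on $J$ by signs. All these determinants are affine in each phase, and so
\begin{equation}\label{eq:av}
\av_J\Delta_{I\cup J}=\Delta_I,\qquad|\Delta_{I\cup J}|\le2^{|J|}|\Delta_I|.
\end{equation}
The inequality follows from $\|\bY_{J|I}\|\le2$ when $\Delta_I\ne0$. It extends to all phases by continuity, since $\Delta_I$ is a nonzero polynomial in them. Likewise, for any $n\times n$ contraction $\bB$,
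\begin{equation}\label{eq:contr}
\av\det(\bI+\bK\bB)=1,\qquad\sigma_{\min}(\bI+\bK\bB)\ge2^{1-n}|\det(\bI+\bK\bB)|.
\end{equation}

\noindent{\bf Flux.} Let $\bP_y$ be the projection onto the nodes $x\le y$, and define
\[\Omega_y(\bu,\bv)=\bu^T(\bH_0\bP_y\bH_1-\bH_1\bP_y\bH_0)\bv,\]
\[\Phi_y(\bu)=\sum_{x\le y}\left(|u^+(x)|^2-|u^-(x)|^2\right)=2i\,\Omega_y(\bar\bu,\bu).\]
The matrix of the real alternating form $\Omega_y$ has zero rows for $x>y+m$. Its rows for $x\le y-m$ are those of $\bH_0\bH_1-\bH_1\bH_0=\mathbf{0}$. Thus $\Omega_y$ and $\Phi_y$ involve only the nodes of $(y-m,y+m]$. They have rank at most $2m$, and by (\ref{eq:bez}),
\begin{equation}\label{eq:flux}
|\Phi_y(\bu)|\le C[\bu]^2_{(y-2m,y+2m]}.
\end{equation}
For a solution on an interval $I$, the flux $\Phi_y(\bu)$ is the same for all $y\in I$, and we denote it by $\Phi_I(\bu)$. If $\Delta_I\neq0$, let $\bP$ be the projection onto the nodes to the left of $I$, and define the \textit{transmission matrix} $\bT_I=\bS_I\bP-\bP\bS_I$. In the variable $\bu^+(I^c)$, the Hermitian form $\Phi_I$ has the matrix $\bP-\bS_I^H\bP\bS_I=\bS_I^H\bT_I$. Hence
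\begin{equation}\label{eq:T}
\|\bT_I\|=\max\left\{|\Phi_I(\bu)|:\ \bu\text{ is a solution on }I,\ \|\bu^+\|_{I^c}\le1\right\}\le1.
\end{equation}
Moreover, $\rank\bT_I$ is the rank of $\Omega_y$, $y\in I$, on the real solutions on $I$. In particular $\rank\bT_I\le2m$ and $\|\bT_I\|_{\rm Fr}^2\le2m\|\bT_I\|$.

\begin{lem}\label{lem:loc}
Let $I$ be an interval with a phase pattern such that $\Delta_I\ne0$.
\begin{enumerate}
\item[(a)] Every $\bu$ satisfies $[\bu]_I\le C\,2^{|I|}|\Delta_I|^{-1}\left(\|\bR\bu\|_I+[\bu]_{\partial I}\right)$.
\item[(b)] Every solution $\bu$ on $I$ satisfies $|\Phi_I(\bu)|\le C\|\bT_I\|\,[\bu]_{\partial I}^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\bv$ equal $\bu$ on $I^{(3m)}$ and vanish elsewhere. Then $\bv^\pm=\bu^\pm$ on $I^{(2m)}$. Outside $I^{(2m)}$, the vectors $\bv^\pm$ depend only on the values of $\bu$ on $I^{(3m)}\setminus I^{(m)}$, which (\ref{eq:bez}) bounds by $C[\bu]_{\partial I}$. Therefore
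\begin{equation}\label{eq:cut}
\bv^\pm=\bu^\pm\text{ on }I,\qquad\bv^\pm=\mathbf{0}\text{ outside }I\cup\partial I,\qquad[\bv]_{I^c}\le C[\bu]_{\partial I}.
\end{equation}
Part (a) follows from the identity $\bY_I\bu^+(I)=(\bR\bu)(I)-\bK\bU(I,I^c)\bv^+(I^c)$, from (\ref{eq:contr}), and from $\|\bu^-\|_I\le\|\bR\bu\|_I+\|\bu^+\|_I$. In (b), $\bv$ is a solution on $I$ with the same flux as $\bu$, and we apply (\ref{eq:T}) to it.
\end{proof}

\begin{lem}\label{lem:energy}
(a) Let $B,J,Z$ be disjoint sets, with phases on $B\cup Z$ and $\Delta_Z\ne0$. If $\Gamma\ge1$ and $[\bu]_B\le\Gamma(\|\bR\bu\|_B+[\bu]_J)$ for all $\bu$, then $\sigma_{\min}(\bY_{B|Z})\ge(3\Gamma)^{-2}$.

(b) Let $B$ be an interval with $|B|\le n$ and $|\Delta_B|\ge\eta>0$. For any phases on a set $Z$ disjoint from $B\cup\partial B$, we have $|\Delta_{Z\cup B}|\ge\eta'|\Delta_Z|$, where $\eta'>0$ depends only on $n,\eta,a,b,M$.
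\end{lem}
\begin{proof}
(a) Let $\bff$ be a unit vector on $B$, and put $s=\|\bY_{B|Z}\bff\|$. We may assume $s\le1$. Take the solution $\bu$ on $Z$ with $\bu^+=\bff$ on $B$ and $\bu^+=\mathbf{0}$ on the rest of $Z^c$. Then $\|\bR\bu\|_B=s$, so $\|\bu^-\|_B\ge1-s$. Since $\bS_Z$ is unitary, $[\bu]_J^2\le1-(1-s)^2\le2s$. Hence $1\le\Gamma(s+\sqrt{2s})\le3\Gamma\sqrt s$.

(b) This is trivial if $\Delta_Z=0$. Otherwise apply (a) with $J=\partial B$, using Lemma~\ref{lem:loc}(a).
\end{proof}

\subsection{Construction of walls}
\begin{lem}\label{lem:barrier}
For every $\delta>0$ there are $\ell_0$ and $\eta_0>0$, depending only on $\delta,a,b,M$, such that every interval of $\ell_0$ nodes contains an interval $B$ with a phase pattern for which $|\Delta_B|\ge\eta_0$ and $\|\bT_B\|\le\delta$.
\end{lem}
\begin{proof}
By downward induction on $r=m,\dots,0$, we find $\ell_r$ and $\eta_r>0$ such that every interval of $\ell_r$ nodes contains an interval $B$ with phases for which $|\Delta_B|\ge\eta_r$, and either $\|\bT_B\|\le\delta$ or $\rank\bT_B\le2r$. The case $r=0$ is the lemma. For $r=m$, a single node with $|\Delta_B|\ge1$ suffices, and this is possible by (\ref{eq:av}).

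Assume the claim for some $r\ge1$, and let $\ell_{r-1}=2\ell_r+4m$. Take intervals $B_1,B_2$ as in the claim within the first and the last $\ell_r$ nodes. If one of them has transmission of norm at most $\delta$, we are done, so suppose that both have rank at most $2r$. Let $J$ be the interval between them, so that $|J|\ge4m$, and let $B=B_1\cup J\cup B_2$. Choose the phases on $J$ to maximize $|\Delta_B|$. By (\ref{eq:av}) and Lemma~\ref{lem:energy}(b),
\[|\Delta_B|\ge|\Delta_{B_1\cup B_2}|\ge\eta'\eta_r,\qquad|\Delta_{B\setminus x}|\ge\tfrac12\eta'\eta_r\quad(x\in J).\]
Put $s_x=\bS_{B\setminus x}(x,x)$. Then $\Delta_B=\Delta_{B\setminus x}(1+K_{x,x}s_x)$, and maximality gives $|1+K_{x,x}s_x|\ge1$. Let $\tau\in(0,1)$ be a number fixed in the first of the following two cases.

\textit{Case 1: $|s_x|>1-\tau$ for all $x\in J$.} Let $\bu$ be a solution on $B$ with $\|\bu^+\|_{B^c}\le1$. Row $x$ of $\bS_{B\setminus x}$ is a unit vector, so $u^-(x)=s_xu^+(x)+w$ with $|w|^2\le2\tau$. The equation at $x$ reads $(1+K_{x,x}s_x)u^+(x)=-K_{x,x}w$, whence $|u^\pm(x)|^2\le2\tau$ for all $x\in J$. Choosing $y$ with $(y-2m,y+2m]\subset J$ in (\ref{eq:flux}), we obtain $\|\bT_B\|\le C\tau$. We fix $\tau$ so that $C\tau\le\delta$.

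\textit{Case 2: $|s_x|\le1-\tau$ for some $x\in J$.} Now $|\Delta_B|\ge\frac12\tau\eta'\eta_r$ for every choice of the phase at $x$, and we choose it to lower the rank. Let $\mathcal{V}$ be the space of real solutions on $B\setminus x$, and let $\lambda_j(\bu)=(\bH_j\bu)(x)$ for $j=0,1$. Since $|s_x|<1$, row $x$ of $\bS_{B\setminus x}$ has a nonzero off-diagonal entry. Thus $u^+(x)$ and $u^-(x)$ are independent functionals of a complex solution, and $\lambda_0,\lambda_1$ are independent on $\mathcal{V}$.

At each node $z\in B\setminus x$, the pairs $((\bH_0\bu)(z),(\bH_1\bu)(z))$, $\bu\in\mathcal{V}$, lie on one line, so $z$ contributes nothing to the forms $\Omega_y$ on $\mathcal{V}$. Hence, on $\mathcal{V}$, the form $\Omega_{x-1}$ agrees with $\Omega_y$ for $y\in B_1$, and $\Omega_x$ agrees with $\Omega_y$ for $y\in B_2$. Both have rank at most $2r$ there, and
\[\Omega_x=\Omega_{x-1}+\lambda_0\wedge\lambda_1.\]
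If $\Omega_{x-1}$ has rank at most $2r-2$ on $\mathcal{V}$, any phase will do. Otherwise $\Omega_{x-1}=\sum_{j=1}^r\psi_{2j-1}\wedge\psi_{2j}$ with independent real functionals $\psi_1,\dots,\psi_{2r}$ on $\mathcal{V}$. These cannot be independent together with $\lambda_0,\lambda_1$, since $\Omega_x$ would then have rank $2r+2$. So for some real $\phi$, the nonzero functional $\cos\phi\,\lambda_0+\sin\phi\,\lambda_1$ lies in their span. Put $K_{x,x}=e^{2i\phi}$. The real solutions on $B$ form the kernel of this functional, on which the $\psi_j$ span a space of dimension $2r-1$. An alternating form has even rank, so $\rank\bT_B\le2r-2$.

This proves the claim with $\eta_{r-1}=\min(\eta_r,\frac12\tau\eta'\eta_r)$.
\end{proof}

The next lemma replaces phases by signs.

\begin{lem}\label{lem:wall}
For every $\delta>0$ there is $\ell$, depending only on $\delta,a,b,M$, such that every interval $I$ of $\ell$ nodes has a sign pattern with $|\Delta_I|\ge\frac12$ and $\|\bT_I\|\le\delta$.
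\end{lem}
\begin{proof}
\textit{Step 1: an invariant.} Given a phase pattern $\bK^0$ on $I$, choose $\bK$ at random among the $2^{|I|}$ patterns with $K_{x,x}=\pm K^0_{x,x}$, with probability proportional to $|\Delta_I|^2$. Each entry of $\Delta_I\bT_I$ is zero or, up to a fixed sign, of the form
\[\Delta_I\bS_I(x,y)=\det\begin{bmatrix}\bY_I&\bK\bU(I,y)\\ \bU(x,I)&\bU(x,y)\end{bmatrix}.\]
So $\Delta_I\bT_I$ extends to a polynomial which is affine in each phase. Since $\|\bT_I\|\le1$, it vanishes by continuity at phase patterns with $\Delta_I=0$. Consequently
\begin{equation}\label{eq:ratio}
\mathbb{E}\|\bT_I\|_{\rm Fr}^2=\frac{\av_I\|\Delta_I\bT_I\|_{\rm Fr}^2}{\av_I|\Delta_I|^2}.
\end{equation}
For any polynomial $\sum_{F\subset I}c_F\prod_{x\in F}K_{x,x}$, the average of the squared modulus is $\sum_F|c_F|^2$, by orthogonality of products of signs. Thus (\ref{eq:ratio}) does not depend on $\bK^0$, and we may estimate it for a convenient choice.

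Let $\ell_0,\eta_0$ be given by Lemma~\ref{lem:barrier} for some $\delta'>0$. Let $\ell=q(\ell_0+8m)$ with $q\in\mathbb{N}$, and divide $I$ into $q$ equal intervals. The middle $\ell_0$ nodes of the $j$-th one contain an interval $B_j$ with phases such that $|\Delta_{B_j}|\ge\eta_0$ and $\|\bT_{B_j}\|\le\delta'$. The sets $B_j\cup\partial B_j$ are disjoint subsets of $I$. Let $\bK^0$ consist of these phases, and of $1$ elsewhere, and let $\mathcal{E}_j$ be the event that $\bK=\bK^0$ on $B_j$. We condition only on configurations of positive probability.

\textit{Step 2: some $\mathcal{E}_j$ is likely to occur.} Condition on the phases on $Z=I\setminus(B_j\cup\partial B_j)$. Then $\Delta_Z\ne0$ by (\ref{eq:av}). With $\bK=\bK^0$ on $B_j$ in the numerators, the conditional probability of $\mathcal{E}_j$ is
\[\frac{2^{-|B_j|}\av_{\partial B_j}|\Delta_I|^2}{\av_{B_j\cup\partial B_j}|\Delta_I|^2}\ge\frac{2^{-\ell_0}|\Delta_{Z\cup B_j}|^2}{4^{\ell_0+8m}|\Delta_Z|^2}\ge\pi_0>0.\]
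Here we used Jensen's inequality, (\ref{eq:av}) and Lemma~\ref{lem:energy}(b), and $\pi_0$ depends only on $\delta',a,b,M$. The other events $\mathcal{E}_{j'}$ are determined by the phases on $Z$. So the probability that none of the events occurs is at most $(1-\pi_0)^q$.

\textit{Step 3: on $\mathcal{E}_j$ the transmission is small on average.} Let $J=\partial B_j$, and condition on phases on $I\setminus J$ for which $\mathcal{E}_j$ holds. Then $\Delta_{I\setminus J}\ne0$, and the conditional probabilities are proportional to $|\det\bY|^2$, where $\bY=\bY_{J|I\setminus J}$ has size $8m$. Suppose $\det\bY\ne0$. A solution on $I$ with $\|\bu^+\|_{I^c}\le1$ satisfies
\[\bY\bu^+(J)=-\bK\bS_{I\setminus J}(J,I^c)\bu^+(I^c),\]
so $[\bu]_J\le C/|\det\bY|$ by (\ref{eq:contr}). As $\Phi_I(\bu)=\Phi_{B_j}(\bu)$, Lemma~\ref{lem:loc}(b) for $B_j$ and (\ref{eq:T}) give
\[\|\bT_I\|_{\rm Fr}^2\le2m\|\bT_I\|\le C\delta'/|\det\bY|^2.\]
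The conditional expectation of $\|\bT_I\|_{\rm Fr}^2$ is therefore at most $C\delta'/\av_J|\det\bY|^2\le C\delta'$, by (\ref{eq:contr}) and Jensen's inequality.

\textit{Step 4: conclusion.} Whether $j$ is the first index for which $\mathcal{E}_j$ occurs is determined by the phases outside $\partial B_j$. Steps 2 and 3 thus give
\[\mathbb{E}\|\bT_I\|_{\rm Fr}^2\le C\delta'+2m(1-\pi_0)^q.\]
Choose $\delta'$, and then $q$, to make this at most $\delta^2/2$. By Step 1, the same bound holds for $\bK^0=\bI$, when $\bK$ is a sign pattern. In that case $\|\bT_I\|>\delta$ has probability at most $\frac12$. Also $|\Delta_I|<\frac12$ has probability at most $\frac14$, because $\av_I|\Delta_I|^2\ge1$. Some sign pattern avoids both events.
\end{proof}

\subsection{Assembly of a stable pattern}
Let $\ell$ be given by Lemma~\ref{lem:wall} for a small $\delta$, depending only on $a,b,M$, which is fixed in the next proof. Let $N\ge8m$, let $L\ge8m$ be an integer, and let $n\ge0$ be maximal with $n(L+\ell)+8m\le N$. Divide $V$ into consecutive intervals
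\[Q_0,\ I_1,\ Q_1,\ \dots,\ I_n,\ Q_n,\]
where $|I_j|=\ell$, $|Q_j|=L$ for $j<n$, and $8m\le|Q_n|<L+\ell+8m$. Each \textit{wall} $I_j$ receives a fixed sign pattern from Lemma~\ref{lem:wall}. The first $4m$ and the last $4m$ nodes of $Q_j$ form its \textit{rim} $J_j$, and the rest form its \textit{core} $Z_j$, which may be empty. The number of nodes outside the cores is
\begin{equation}\label{eq:count}
n\ell+8m(n+1)\le(\ell+8m)N/L+8m.
\end{equation}
For $\Gamma\ge1$, we call a sign pattern on $Z_j$ \textit{$\Gamma$-admissible} if
\[[\bu]_{Z_j}\le\Gamma\left(\|\bR\bu\|_{Z_j}+[\bu]_{J_j}\right)\quad\text{for all }\bu.\]

\begin{lem}\label{lem:glue}
Any $\Gamma$-admissible patterns on the cores can be completed by signs on the rims to a $(C\Gamma^4)^{-1}$-stable pattern, with $C$ independent of $L$. This can be done so that the signs on $J_j$ do not depend on the patterns on cores other than $Z_j$.
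\end{lem}
\begin{proof}
Let $J$ be the union of the rims, and $Z=J^c$. The sets $\partial I_j$ are disjoint subsets of $J$. Summing the squares of the admissibility estimates and of those of Lemma~\ref{lem:loc}(a) for the walls gives $[\bu]_Z\le C2^\ell\Gamma(\|\bR\bu\|_Z+[\bu]_J)$. Lemma~\ref{lem:energy}(a), applied to the sets $Z,J,\emptyset$, yields
\begin{equation}\label{eq:YZ}
\|\bY_Z^{-1}\|\le C4^\ell\Gamma^2.
\end{equation}
Thus the unitary matrix $\bS=\bS_Z$, indexed by $J$, is defined. The constants multiplying $\delta$ below do not depend on $\delta$, $\ell$, $L$ or $\Gamma$.

We first show that $\bS$ is nearly block diagonal. Let $\bSig$ be diagonal, with a constant value $\sigma_j=\pm1$ on each $J_j$. If $\bu$ is the solution on $Z$ with $\bu^+(J)=\bff$, then
\[\bff^H(\bSig-\bS^H\bSig\bS)\bff=\sum_{j=0}^n\sigma_j\left(\Phi_{I_{j+1}}(\bu)-\Phi_{I_j}(\bu)\right),\]
where $\Phi_{I_0}=\Phi_{I_{n+1}}=0$. By Lemma~\ref{lem:loc}(b), the modulus is at most $C\delta[\bu]_J^2=2C\delta\|\bff\|^2$. Hence $\|\bS-\bSig\bS\bSig\|\le2C\delta$, and averaging over the $\sigma_j$ gives
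\begin{equation}\label{eq:block}
\Big\|\bS-\bigoplus_j\bS(J_j,J_j)\Big\|\le C\delta.
\end{equation}

Next, let $\bS'$ belong to a second admissible choice of core patterns which agrees with the first on $Z_j$. Let $\bff$ be a unit vector supported on $J_j$, with $\bu$ as above. Then $[\bu]_{J\setminus J_j}\le C\delta$ by (\ref{eq:block}). Let $I$ be the union of $Q_j$ and its adjacent walls, so that $\partial I\subset J\setminus J_j$, and truncate $\bu$ to $\bv$ as in (\ref{eq:cut}). Then $\bv$ is a solution on $Z$ for the second choice, $\|\bv^+(J)-\bff\|\le C\delta$, and $\bv^-=\bS\bff$ on $J_j$. Hence
\begin{equation}\label{eq:indep}
\|\bS(J_j,J_j)-\bS'(J_j,J_j)\|\le C\delta.
\end{equation}

For each $j$ and each admissible pattern on $Z_j$, fix one such reference matrix $\bS'$. By (\ref{eq:contr}), we can choose signs on $J_j$ with $\sigma_{\min}(\bI+\bK\bS'(J_j,J_j))\ge2^{1-8m}$. With these signs, (\ref{eq:block}) and (\ref{eq:indep}) give
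\[\sigma_{\min}(\bY_{J|Z})\ge2^{1-8m}-C\delta\ge2^{-8m},\]
where the last inequality fixes $\delta$, and thereby $\ell$. The off-diagonal blocks of $\bI+\bK\bU$ with respect to $Z$ and $J$ are contractions. The block inversion formula and (\ref{eq:YZ}) now give $\|(\bI+\bK\bU)^{-1}\|\le C\Gamma^4$.
\end{proof}

\subsection{Graphs of bounded bandwidth}
\begin{proof}[Proof of Theorem~\ref{thm:band}]
If $N<8m$, choose signs with $|\Delta_V|\ge1$. By (\ref{eq:contr}) this proves both parts. Let $N\ge8m$.

(i) Take $L=8m$, and choose signs with $|\Delta_{Z_j}|\ge1$ on each core. A nonempty core has bounded size and $\partial Z_j=J_j$. By Lemma~\ref{lem:loc}(a) the patterns are $C$-admissible, and Lemma~\ref{lem:glue} applies.

(ii) The hypothesis makes $g(\hA)$ invertible. By congruence, $\nu_\sigma(\bK)$ is then the number of singular values of $\bI+\bK\bU$ which are less than $2\sigma$. Take $L=\lceil(\ell+12m)/\eps\rceil$, and let $\nu_j$ be the corresponding number for $\bY_{Z_j}$. The matrix $\bU\bP_y-\bP_y\bU$ has the rank of $\Phi_y$, which is at most $2m$. Cutting at the two ends of each core, we see that $\bU$ differs from its block diagonal part by a matrix of rank at most $4m(n+1)$. By the min-max principle,
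\begin{equation}\label{eq:nu}
\sum_j\nu_j\le\nu_\sigma(\bK)+4m(n+1).
\end{equation}

Consider a contraction $\bB$ of size less than $L+\ell$ such that $\bI+\bB$ has at most $\nu$ singular values less than $2\sigma$. Let $\bSig_F$ be diagonal with entries $-1$ on $F$ and $1$ elsewhere. By multilinearity in the rows,
\[\sum_Fs^{|F|}\det(\bI+\bSig_F\bB)=\det\left(\bI+\bB+s(\bI-\bB)\right)=\prod_\lambda\left(1+\lambda+s(1-\lambda)\right),\]
where $\lambda$ runs over the eigenvalues of $\bB$. The order of vanishing at $s=0$ is the algebraic multiplicity of $\lambda=-1$. For a contraction this equals the geometric multiplicity, which is at most $\nu$. Thus $\max_{|F|\le\nu}|\det(\bI+\bSig_F\bB)|>0$. For each of the finitely many sizes and relevant values of $\nu$, these matrices $\bB$ form a compact set. So the maximum is at least some $\eta>0$ depending only on $\sigma$ and $L+\ell$.

Apply this to $\bB=\bK\bU(Z_j,Z_j)$. After at most $\nu_j$ changes on $Z_j$ we have $|\Delta_{Z_j}|\ge\eta$. Lemmas~\ref{lem:loc}(a) and \ref{lem:glue} then give a $c'$-stable pattern. By (\ref{eq:count}) and (\ref{eq:nu}), at most $\nu_\sigma(\bK)+\eps N+12m$ nodes have been changed.
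\end{proof}

\subsection{Circulant graphs}
From now on, $G$ is circulant, the filters are those of (\ref{eq:spline}), and constants may depend on the weights. The polynomials $a$ and $b$ have the same degree. If it is zero, then $\bH_{HP}=\pm\bH_{LP}$, every pattern is $2^{-1/2}$-stable, and Thms.~\ref{thm:circ} and \ref{thm:count} are trivial. Otherwise let $p$ be this degree, and put $w=Mp=m/2$. In the original labelling and for $N>2w$, the matrices $\bH_0,\bH_1$ are symmetric circulants of bandwidth exactly $w$. Their taps do not depend on $N$, and we denote the outermost ones by $a_*,b_*\ne0$.

\begin{proof}[Proof of Theorem~\ref{thm:circ}]
For $N<8m$, use Thm.~\ref{thm:band}(i). Let $N\ge8m$. We claim that \textit{every} sign pattern on a core is $C^L$-admissible.

In the original labelling, $Z_j$ consists of at most two arcs. Each arc is directly preceded, in one of the two orientations, by $4w$ consecutive nodes of $J_j$. Number these rim nodes $1,\dots,4w$ and the nodes of the arc $4w+1,\dots,4w+t$, where $t\le L+\ell$. The B\'ezout identity bounds $u(w+1),\dots,u(3w)$ by $C[\bu]_{J_j}$. For $x=2w+1,\dots,4w+t$ in turn, we solve for $u(x+w)$ in terms of the $2w$ preceding values and one filter output at $x$. We use $(\bH_0\bu)(x)$ if $x$ is in the rim, and $(\bR\bu)(x)$ if $x$ is in the core. This is possible because $a_*,b_*\ne0$, and each step increases the bound by at most a constant factor. All values $u(w+1),\dots,u(5w+t)$ are therefore at most $C^L(\|\bR\bu\|_{Z_j}+[\bu]_{J_j})$ in modulus. They determine $\bu^\pm$ on the arc, which proves the claim.

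Take $L=\lceil(\ell+8m)/\eps\rceil$, keep $\bK$ on the cores, and apply Lemma~\ref{lem:glue}. The resulting pattern is $e^{-C/\eps}$-stable, and by (\ref{eq:count}) it differs from $\bK$ at no more than $\eps N+8m$ nodes.
\end{proof}

\subsection{The number of low-pass nodes}
\begin{proof}[Proof of Theorem~\ref{thm:count}]
Constants may now depend on $\rho$, and $N$ is large. A \textit{run} is a set of $4w+1$ nodes which are consecutive in the original labelling and have the same sign.

\textit{Step 1: an approximate count.} Fix $L$ so large that at most $\rho N/2$ nodes lie outside the cores, and that each core $Z_j$ with $j<n$ contains $4w+1$ originally consecutive nodes. For $j=0,\dots,n+1$, make the first $j$ cores entirely low-pass and the others entirely high-pass. These patterns are admissible by A.5, and Lemma~\ref{lem:glue} completes them to uniformly stable patterns. By the last statement of that lemma, consecutive patterns differ only within one $Q_j$. The number of low-pass nodes thus passes from at most $\rho N/2$ to at least $(1-\rho/2)N$ in steps of at most $L+\ell+8m$. One of the patterns is within this distance of $N_{LP}$. Its low-pass cores, and also its high-pass cores, contain at least $\rho N/2-C$ nodes. So the number of disjoint runs of each sign tends to infinity with $N$.

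\textit{Step 2: changing a few nodes.} Let $\bK$ be $c$-stable for $(\bH_0,\bH_1)$, and form $\bW$, $\bW'$ and $\bX=\bW'\bW^{-1}$ from these filters as in Sect.~3.1. Then $\bX$ is real symmetric with $\|\bX\|\le1/c$. Changing the signs on a set $F$ replaces $\bW$, up to the signs of rows, by $(\bP_{F^c}+\bP_F\bX)\bW$, where $\bP_F$ is the projection onto $F$. The first factor is block triangular with diagonal blocks $\bI$ and $\bX(F,F)$. Hence the new pattern is stable with a constant depending only on $c$, $|F|$ and a positive lower bound for $|\det\bX(F,F)|$.

If $E$ is a low-pass run and $z$ is one of its $2w+1$ middle nodes, then $\bW\be_z=\bH_0\be_z$ and $\bW'\be_z=\bH_1\be_z$ are supported in $E$. Regarding them as vectors on $E$, we see that $\bB=\bX(E,E)$ satisfies
\begin{equation}\label{eq:run}
\bB\,\bH_0\be_z=\bH_1\be_z.
\end{equation}
For a high-pass run, $\bB\,\bH_1\be_z=-\bH_0\be_z$. In either case $\bB$ has an entry of modulus at least $\zeta$, where $\zeta>0$ depends only on the taps.

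\textit{Step 3: changing the parity.} Let $\bB$ be any real symmetric matrix on $E$ satisfying (\ref{eq:run}) for all middle nodes $z$, and suppose that all its principal minors of odd order vanish. Then its diagonal is zero. The graph of its nonzero entries has no odd cycle, since a shortest one has no chord, and its principal minor is twice the product of the entries along it. So this graph is bipartite, and $\bB\bSig+\bSig\bB=\mathbf{0}$ for a diagonal sign matrix $\bSig$. For the extreme middle nodes $z$ and $z'=z+2w$, the supports of the filter columns meet only at $z+w$. Therefore
\[0=(\bH_0\be_z)^T(\bB\bSig+\bSig\bB)\bH_0\be_{z'}=(\bH_1\be_z)^T\bSig\bH_0\be_{z'}+(\bH_0\be_z)^T\bSig\bH_1\be_{z'}=\pm2a_*b_*,\]
a contradiction. The symmetric matrices of norm at most $1/c$ satisfying (\ref{eq:run}) form a compact set which does not depend on $N$. So some principal minor of $\bX(E,E)$ of odd order is bounded away from zero. By Step 2, we can change the number of low-pass nodes by an odd number of modulus at most $4w+1$, and retain a stability constant independent of $N$.

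\textit{Step 4: changing the count by two.} Take many disjoint runs of one sign. We find two of their nodes whose principal minor in $\bX$ has modulus at least $\zeta^2/8$. If all diagonal entries of $\bX$ on one run have modulus at most $\zeta/2$, its entry of modulus at least $\zeta$ is off the diagonal, and gives such a pair. Otherwise choose a node $x_j$ in each run with $|\bX(x_j,x_j)|>\zeta/2$. We have $\sum_j|\bX(x_1,x_j)|^2\le c^{-2}$. If there are more than $1+8/(c\zeta)^2$ runs, some $j\ne1$ has $|\bX(x_1,x_j)|^2\le\zeta^2/8$, and $\{x_1,x_j\}$ is such a pair. By Step 2, we can raise or lower the number of low-pass nodes by exactly two, and retain a stability constant independent of $N$.

Starting from the pattern of Step 1, we apply Step 3 at most once and then Step 4 a bounded number of times to reach $N_{LP}$. Each application destroys at most two runs, so enough runs remain when $N\ge N_0$.
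\end{proof}

\end{document}
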